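# THE LEVI PROBLEM AND HOLOMORPHIC DOMINATION UNDER THE APPROXIMATION PROPERTY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a separable complex Banach space with the approximation property, bounded or not, and $\Omega\subset X$ pseudoconvex open. We show that $\Omega$ is the domain of existence of a holomorphic function, and that holomorphic domination is possible in $\Omega$. Both facts come from an extension theorem for a closed subspace $X$ of a separable Banach space $Y$. Every pseudoconvex open subset of $X$ is the trace of a pseudoconvex open subset of $Y$ if and only if every plurisubharmonic function on $X$ extends to one on $Y$, if and only if each compact subset of $X$ has the same plurisubharmonic hull in $X$ and in $Y$.

## 1. INTRODUCTION.

The Levi problem in a complex Banach space $X$ asks whether every pseudoconvex open $\Omega\subset X$ is a domain of holomorphy or, better, a *domain of existence*. The latter means that some $f\in\mathcal O(\Omega)$ cannot be continued across any boundary point: no holomorphic function on a connected open set $V\not\subset\Omega$ agrees with $f$ on a nonempty open subset of $V\cap\Omega$. A related convexity property was introduced by Lempert in [L]. One says that *holomorphic domination* is possible in $\Omega$ if each locally upper bounded $u\colon\Omega\to\mathbb R$ satisfies $u<\|h\|$ for some holomorphic map $h$ of $\Omega$ into a Banach space.

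The space $X$ has the *approximation property* if its identity can be approximated uniformly on each compact set by operators of finite rank. It has the *bounded approximation property* if the norms of these operators can be bounded independently of the compact set and the accuracy. The following is known.

**Theorem 1.1.** *Let $X$ be a separable Banach space, and $\Omega\subset X$ pseudoconvex open. In* (a), (c), (d) *assume that $X$ has the bounded approximation property.*

(a) (Gruman and Kiselman [GK] for spaces with a basis; see [Mu].) *$\Omega$ is a domain of existence.*

(b) (Patyi [Pt1, Theorem 1.3].) *Holomorphic domination is possible in $X$.*

(c) (Patyi [Pt3], following [L], [Pt2].) *Holomorphic domination is possible in $\Omega$.*

(d) (Lempert and Patyi [LP], with (c); see [Pt1, Theorem 1.4].) *$H^k(\Omega,E)=0$ for $k\ge1$ and every holomorphic Banach vector bundle $E\to\Omega$. Holomorphic sections of $E$ extend to $\Omega$ from closed split complex submanifolds.*

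Josefson [J] showed that (a) fails in the nonseparable space $c_0(\Gamma)$. Figiel and Johnson [FJ] found separable spaces that have the approximation property but not the bounded one. The plain approximation property has long been used for questions about compact sets, such as Oka–Weil approximation; see Noverraz [N] and [Mu]. The constructions behind (a) and (c), however, depend on a bounded sequence of operators. Our main goal is to remove the boundedness.

**Theorem 1.2.** *Let $X$ be a separable Banach space with the approximation property, and $\Omega\subset X$ pseudoconvex open. Then* (a) *$\Omega$ is a domain of existence, and* (b) *holomorphic domination is possible in $\Omega$.*

We get there through a question raised by Patyi in [Pt2, §1]: is a pseudoconvex open subset of a closed subspace always the trace of a pseudoconvex open subset of the ambient space? For convex sets he proved this in [Pt2, §5], and announced in [Pt4] that they have arbitrarily small pseudoconvex neighborhoods. We show that in separable spaces the question is decided by compact sets. For a compact subset $K$ of a Banach space $X$ put
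$$\widehat K_X=\{x\in X: u(x)\le\max_Ku\ \text{ for all continuous plurisubharmonic } u\colon X\to\mathbb R\}.$$

**Theorem 1.3.** *For a closed subspace $X$ of a separable Banach space $Y$ the following are equivalent.*

(a) *$\widehat K_X=\widehat K_Y$ for every compact $K\subset X$.*

(b) *For every pseudoconvex open $\Omega\subset X$ there is a pseudoconvex open $\widetilde\Omega\subset Y$ with $\widetilde\Omega\cap X=\Omega$.*

(c) *The same as* (b), *with $\widetilde\Omega$ inside any prescribed open neighborhood of $\Omega$ in $Y$.*

(d) *Every plurisubharmonic function on $X$ is the restriction of a plurisubharmonic function on $Y$.*

*All four hold if $X$ has the approximation property.*

The subspace need not be complemented, and the holomorphic analog of (d) is false. For example, $\sum x_n^2$ has no holomorphic extension from a copy of $\ell_2$ in $C[0,1]$ to any neighborhood of it; cf. [AB]. Theorem 1.3 also carries several other results over from spaces with a basis.

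**Theorem 1.4.** *Let $X$ and $\Omega$ be as in Theorem 1.2.*

(a) *Every holomorphic function on a closed finite dimensional complex submanifold of $\Omega$ extends holomorphically to $\Omega$. In particular, values can be prescribed on any closed discrete subset.*

(b) *If $f_1,\dots,f_m\in\mathcal O(\Omega)$ have no common zero, then $\sum f_ig_i=1$ for some $g_i\in\mathcal O(\Omega)$.*

(c) *If $Y\supset X$ is a Banach space with a Schauder basis, then the ambient cohomology groups $H^k(\Omega,\mathcal O_Y|_\Omega)$ vanish for $k\ge1$.*

We do not decide whether the intrinsic groups $H^k(\Omega,\mathcal O_X)$ vanish under the approximation property alone.

The plan is to study the functions on subsets of $X$ that extend plurisubharmonically to some neighborhood in $Y$, however thin. If $u$ is continuous and plurisubharmonic and $T$ has finite rank, then $u\circ T$ is such a function. In §3 we use Theorem 1.1(b) to show that this class is closed under bounded equi-Lipschitz limits, with no control at all on the extensions. In §4 an argument modeled on the Banach–Dieudonné theorem passes from bounded limits to arbitrary approximation on compact sets. These two steps are the heart of the paper. We also borrow Richberg's patching by maxima [R], logarithmic poles as in Demailly's proof [D] of Siu's neighborhood theorem [S], and the classical passage between functions and Hartogs domains; see [C] for the finite dimensional trace problem.

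## 2. BACKGROUND.

Here we fix notation and record two elementary constructions.

We write psh for plurisubharmonic. A psh function is upper semicontinuous and may take the value $-\infty$, even identically. Continuous functions are real valued unless we say otherwise. We use the following standard facts, for which see [Mu].

An open set $\Omega$ is pseudoconvex if $-\log d_\Omega$ is psh, where $d_\Omega$ is the distance to the complement; the whole space counts as pseudoconvex. Equivalently, $\Omega$ meets every finite dimensional subspace in a pseudoconvex set. If $W$ is pseudoconvex and $\Theta$ is psh on $W$, then $\{\Theta<0\}$ is pseudoconvex. For such a $W$ and a vector $\xi\ne0$, the function $-\log\delta_W(\cdot,\xi)$ is psh on $W$, where
$$\delta_W(y,\xi)=\sup\{r>0: y+\zeta\xi\in W\text{ for }|\zeta|<r\}.$$
The logarithm of a continuous seminorm of a holomorphic map is psh. A supremum of psh functions is psh if it is continuous.

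From now on $X$ is a closed subspace of a separable Banach space $Y$, $B$ is the open unit ball of $Y$, $B_X(a,r)$ is an open ball of $X$, and
$$q(y)=\operatorname{dist}(y,X).$$
We fix a continuous retraction $\rho\colon Y\to X$ with
$$\|y-\rho y\|\le2q(y).\tag{2.1}$$
To get one, take a locally finite partition of unity $(\chi_x)_{x\in X}$ on $Y\setminus X$ subordinate to the open sets $\{y:\|y-x\|<2q(y)\}$, and put $\rho y=\sum\chi_x(y)x$ off $X$.

Call a function $u\colon A\to\mathbb R$ on a set $A\subset Y$ *extendible* if it is the restriction of a continuous psh function on an open neighborhood of $A$ in $Y$. Call $A$ *well inside* an open subset $U$ of $X$ if $A\subset U$ is bounded and has positive distance from $X\setminus U$.

**Proposition 2.1.** *Let $(A_i)$ be a locally finite cover of $A\subset Y$ by relatively closed subsets, let $u_i$ be extendible on $A_i$, and put $u(x)=\max\{u_i(x):x\in A_i\}$. If $u_i<u$ on the boundary of $A_i$ relative to $A$ for each $i$, then $u$ is extendible on $A$.*

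*Proof.* Let $\Phi_i$ extend $u_i$. For $x\in A$ put $I(x)=\{i:x\in A_i,\ u_i(x)=u(x)\}$, and $\Psi_x=\max_{i\in I(x)}\Phi_i$ near $x$.

Let $x'\in A$ be close to $x$. By hypothesis $x'\in A_i$ for $i\in I(x)$. By local finiteness and closedness, $x'\in A_i$ implies $x\in A_i$. Continuity then gives $I(x')\subset I(x)$, and shows that the $\Phi_i$ with $i\in I(x)\setminus I(x')$ are smaller than $\Psi_{x'}$ near $x'$. So $\Psi_x$ and $\Psi_{x'}$ have the same germ at $x'$.

The germs of the $\Psi_x$ at $x$ thus form a section over $A$ of the sheaf of continuous psh functions on $Y$. A section of a sheaf over a subset of a metric space extends to an open neighborhood [G, II.3.3.1]. ∎

**Proposition 2.2.** *Let $\Phi$ be psh near a compact set $K\subset Y$, and $g\colon K\to\mathbb R$ continuous with $\Phi<g$ on $K$. There is a continuous psh function $\Phi'$ near $K$ with $\Phi\le\Phi'<g$ on $K$. If $K$ is convex, $\Phi'$ can be chosen continuous and psh on all of $Y$.*

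*Proof.* After taking the maximum of $\Phi$ and a constant below $\min g$, we have $|\Phi|\le M$ on $K+3rB$ for some $M,r>0$. The function
$$\Phi_C(y)=\sup\{\Phi(z)-C\|z-y\|:z\in K+3rB\}$$
is Lipschitz. If $C\ge2M/r$ and $y\in K+2rB$, only the points with $\|z-y\|\le r$ matter. Hence on $K+2rB$ it is a supremum of translates of $\Phi$ minus constants, and is psh. As $C\to\infty$ it decreases to $\Phi$ on $K$, so $\Phi_C<g$ on $K$ for large $C$.

If $K$ is convex, so is the function $\lambda=2M\operatorname{dist}(\cdot,K)/r-M$. Take $\max(\Phi_C,\lambda)$ on $K+2rB$, and $\lambda$ elsewhere. ∎

## 3. LIMITS OF EXTENDIBLE FUNCTIONS.

This section shows that extendibility survives bounded equi-Lipschitz limits. The hypotheses concern only the functions on $X$. Their extensions may be arbitrarily large, and may live on arbitrarily thin neighborhoods.

**Proposition 3.1.** *Let $U\subset X$ be bounded and open. Suppose that the functions $u_n$ are extendible on $\overline U$, are uniformly bounded and uniformly Lipschitz there, and converge pointwise to $u$. Then $u$ is extendible on $U$.*

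We need three auxiliary statements. The first turns holomorphic domination into a barrier whose growth is mild no matter how thin the neighborhood is.

**Proposition 3.2.** *For every open $V\subset Y$ containing $X$ there is a continuous psh function $\kappa\colon Y\to[-\infty,\infty)$, bounded above on bounded sets, with $\kappa^{-1}(-\infty)=X$ and $\{\kappa\le0\}\subset V$.*

*Proof.* The function equal to $1/q$ on $Y\setminus V$ and to $0$ on $V$ is locally bounded. Theorem 1.1(b) gives an entire map $h$ from $Y$ to a Banach space with $q\|h\|>1$ on $Y\setminus V$. Let $h=\sum_{k\ge0}h_k$ be its expansion into homogeneous polynomials, and put
$$\theta_k=\frac1k\log\big(2^kq\,\|h_{k-1}\|\big)\quad(k\ge1),\qquad \kappa=\max\Big(\log q,\ \sup_{k\ge1}\theta_k\Big).$$
Each $\theta_k$ is psh, is continuous into $[-\infty,\infty)$, and equals $-\infty$ on $X$. Since $h$ is bounded on some ball about $0$, there are $M,r>0$ with $\|h_k(y)\|\le M(\|y\|/r)^k$ for all $k$ and $y$. So $\kappa$ is bounded above on bounded sets.

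Given $y_0\in Y$ and $R>0$, the map $h$ is bounded on a neighborhood of the circle $\{\zeta y_0:|\zeta|=R\}$. Cauchy's estimate gives $\|h_k\|\le M'R^{-k}$ for all $k$ on a bounded neighborhood of $y_0$. On that neighborhood $\theta_k\le\log(3/R)$ for all large $k$. Hence for each constant $c$ the function $\max(\kappa,c)$ is locally a finite maximum. It follows that $\kappa$ is continuous and psh.

Finally, on $Y\setminus V$ we have $1<q\|h\|\le\sum_{k\ge1}2^{-k}e^{k\theta_k}$. So at each point of $Y\setminus V$ some $\theta_k$ is positive. ∎

**Proposition 3.3.** *Let $U\subset X$ be bounded and open. If functions $u_n$ extendible on $\overline U$ decrease to a continuous function $u$, then $u$ is extendible on $U$.*

*Proof.* Put $\varepsilon_n=2^{-n}$. On adding $4\varepsilon_n$ to $u_n$ we may assume that
$$u_n+4\varepsilon_n\le u_{n-1}\qquad(n\ge2).\tag{3.1}$$
Let $\Phi_n$ be a continuous psh extension of $u_n$ to an open set $G_n\supset\overline U$. The open set $D=\{y:\rho y\in U,\ q(y)<1\}$ is bounded by (2.1), and $D\cap X=U$.

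Let $V_n$ consist of those $y$ with $q(y)<1/n$ for which either $\rho y\notin\overline U$, or else $y,\rho y\in G_n$ and $|\Phi_n(y)-\Phi_n(\rho y)|<\varepsilon_n$. This is an open neighborhood of $X$. Take $\kappa_n$ for $V_n$ from Proposition 3.2. Replacing $\kappa_n$ by $\max(\kappa_1,\dots,\kappa_n)$, we may assume that $\kappa_n\le\kappa_{n+1}$. As $D$ is bounded, there are $\eta_n>0$ with $\eta_n\kappa_{n+1}\le\varepsilon_n$ on $D$. Put
$$D'=\{y\in D:\kappa_1(y)<0\},\qquad A_n=\{y\in D'\setminus X:\kappa_n(y)\le0\},\qquad\Psi_n=\Phi_n+\eta_n\kappa_{n+1}.$$
Then $\Psi_n$ is continuous and psh near $A_n$, and for $y\in A_n$
$$|\Phi_n(y)-u_n(\rho y)|<\varepsilon_n,\qquad\Psi_n(y)<u_n(\rho y)+2\varepsilon_n.\tag{3.2}$$

The sets $A_n$ are relatively closed in $A_1=D'\setminus X$. They form a locally finite family there, because $q<1/n$ on $A_n$. At a relative boundary point $y$ of $A_n$ we have $n\ge2$, $\kappa_n(y)=0$, and $y\in A_{n-1}$. By (3.1) and (3.2),
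$$\Psi_n(y)<u_{n-1}(\rho y)-\varepsilon_{n-1}<\Phi_{n-1}(y)=\Psi_{n-1}(y).$$
Proposition 2.1 now shows that $\Psi(y)=\max\{\Psi_n(y):y\in A_n\}$ is continuous and psh on the open set $D'\setminus X$. Define $\Psi=u$ on $D'\cap X=U$.

We check continuity at $x\in U$. Let $y\in D'\setminus X$, and let $n$ be the largest index with $y\in A_n$. Then $\kappa_{n+1}(y)>0$, so
$$\Psi(y)\ge\Phi_n(y)>u_n(\rho y)-\varepsilon_n\ge u(\rho y).$$
For the opposite bound fix $N$. The terms $\Psi_n(y)$ with $n<N$ tend to $-\infty$ as $y\to x$. Those with $n\ge N$ and $y\in A_n$ are at most $u_N(\rho y)+2\varepsilon_N$. Thus $\limsup_{y\to x}\Psi(y)\le u_N(x)+2\varepsilon_N$, and the right side tends to $u(x)$ as $N\to\infty$.

So $\Psi$ is continuous on $D'$. On a complex line contained in $X$ it is subharmonic, as a decreasing limit of subharmonic functions. Any other complex line meets $X$ in at most one point, and a point is removable for continuous subharmonic functions. Hence $\Psi$ is psh on the open neighborhood $D'$ of $U$. ∎

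**Proposition 3.4.** *Let $A\subset X$ be bounded, and let the functions $u_n$ be extendible, uniformly bounded and uniformly Lipschitz on $A$. Then $u=\sup_nu_n$ is a uniform limit of extendible functions on $A$.*

*Proof.* Let $|u_n|\le M$, and let $L>0$ be a common Lipschitz constant. By taking finite maxima we may assume that the sequence increases. Choose finite dimensional subspaces $E_1\subset E_2\subset\cdots$ of $X$ with dense union. Put $d_n=\operatorname{dist}(\cdot,E_n)$ on $Y$, and $d_0=1$. Each $\log d_n$ is psh.

Fix $0<\delta<1$. The set $S_n=\{x\in A:d_n(x)<\delta\}$ is a finite union of sets of diameter at most $3\delta$. Therefore $u-u_m\le7L\delta$ on $S_n$ for all large $m$. After passing to a subsequence of $(u_m)$ this holds with $m=n$.

Take $R\ge1/\delta$ with $A\subset RB$, and let $\eta=\delta/\log R$. For $n\ge1$ consider the extendible function
$$w_n=u_n+\eta\log d_{n-1}\quad\text{on}\quad A_n=\{x\in A:\eta\log d_{n-1}(x)\ge-2M-1\}.$$
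The $A_n$ are relatively closed, and $A_1=A$. They form a locally finite family, since the $d_n$ are $1$-Lipschitz and decrease to $0$ on $X$. On the relative boundary of $A_n$ we have $w_n\le-M-1<w_1$. By Proposition 2.1, $w(x)=\max\{w_n(x):x\in A_n\}$ is extendible on $A$.

Since $d_n\le R$ on $A$, we have $w\le u+\delta$. Given $x\in A$, let $n$ be the first index with $d_n(x)<\delta$. Then $\eta\log d_{n-1}(x)\ge-\delta$, so $x\in A_n\cap S_n$ and $w(x)\ge u(x)-(7L+1)\delta$. ∎

*Proof of Proposition 3.1.* The functions $s_n=\sup_{m\ge n}u_m$ decrease to the Lipschitz function $u$. Proposition 3.4 gives functions $v_n$ extendible on $\overline U$ with $|v_n-s_n-2^{-n}|\le2^{-n-2}$. These also decrease to $u$, and Proposition 3.3 applies. ∎

## 4. FROM COMPACT SETS TO BOUNDED SETS.

We now show that approximate extension on compact sets forces exact extension on bounded sets.

**Proposition 4.1.** *Let $\Omega\subset X$ be open, and $u\colon\Omega\to\mathbb R$ bounded and Lipschitz. Suppose that on each compact subset of $\Omega$ the function $u$ is a uniform limit of extendible functions. Then $u$ is extendible on every set well inside $\Omega$.*

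The link with §3 is the following variant of the Banach–Dieudonné theorem, proved in the same way as the original.

**Proposition 4.2.** *Let $\mathcal S$ be a set of continuous seminorms on $X$ with these properties.*

(i) *If $p_j\in\mathcal S$, $p_j\le n\|\cdot\|$ for a fixed $n$, and $p_j\to p$ pointwise, then $p\in\mathcal S$.*

(ii) *For every compact $K\subset X$ some $p\in\mathcal S$ satisfies $p\le1$ on $K$.*

*Then $0\in\mathcal S$.*

*Proof.* As $X$ is separable, the seminorms $p\le n\|\cdot\|$ form a compact metrizable space under pointwise convergence. By (i) its subset $\mathcal S_n=\{p\in\mathcal S:p\le n\|\cdot\|\}$ is compact.

Suppose that $0\notin\mathcal S$. We choose finite sets $F_0\subset X$ and $F_n\subset\{x\in X:\|x\|\le1/n\}$, $n\ge1$, so that for each $n\ge0$ no member of $\mathcal S_{n+1}$ is $\le1$ on $F_0\cup\dots\cup F_n$. No member of $\mathcal S_1$ is $\le1$ on all of $X$, so compactness gives $F_0$. Let $F_0,\dots,F_{n-1}$ be chosen. A member of $\mathcal S_{n+1}$ that is $\le1$ on these sets and on the ball of radius $1/n$ would lie in $\mathcal S_n$, which is excluded. Compactness again gives $F_n$.

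The compact set $\{0\}\cup\bigcup_nF_n$ now contradicts (ii). ∎

*Proof of Proposition 4.1.* We may assume that $|u|\le1$. Extend $u$ to an $L$-Lipschitz function $u\colon Y\to[-1,1]$. Fix a nonempty open $U\subset X$ well inside $\Omega$. It suffices to show that $u|_U$ belongs to the class $\mathcal E$ of functions on $U$ that are extendible on every set well inside $U$.

Every set well inside $U$ lies in an open set whose closure is well inside $U$. So by Proposition 3.1,
$$\mathcal E\text{ is closed under pointwise limits of uniformly bounded, uniformly Lipschitz sequences.}\tag{4.1}$$

Choose $r>0$ with $A=\{x\in X:\operatorname{dist}(x,U)\le2r\}\subset\Omega$. Put $C=\max(L,4/r)$, and fix $0<\varepsilon<1$. Let $\mathcal S$ be the set of continuous seminorms $p$ on $X$ for which some $v\in\mathcal E$ satisfies
$$|v(x)-v(x')|\le C\|x-x'\|+p(x-x'),\qquad|v(x)-u(x)|\le\varepsilon+p(x)\tag{4.2}$$
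for $x,x'\in U$. We verify the two hypotheses of Proposition 4.2.

(i) The functions $v_j$ that belong to the $p_j$ are uniformly bounded and $(C+n)$-Lipschitz. Since $U$ is separable, a subsequence converges pointwise. Its limit satisfies (4.2) with $p$, and lies in $\mathcal E$ by (4.1).

(ii) We may enlarge $K$ so that it is convex, balanced, and contains $0$. Apply the hypothesis to the compact set $A\cap5K$. It gives an open set $G\supset A\cap5K$ in $Y$ and a continuous psh function $\Phi$ with $|\Phi-u|<\varepsilon$ on $G$. (If $A\cap5K$ is empty, take $G$ empty.)

Let $W=\{y\in Y:\operatorname{dist}(y,U)<2r\}$. Let $P$ be the Minkowski functional of $K+\delta B$. It is an equivalent norm on $Y$, and $P\le1$ on $K$. For small $\delta>0$ we have
$$W\cap\{P<5\}\subset G.$$
Otherwise there would be points of $W\setminus G$ whose distance to $5K$ tends to $0$, and they would accumulate at a point of $A\cap5K\subset G$. Fix such a $\delta$.

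Define $\Phi'$ on $W$ as $\max(\Phi,P-2)$ where $P<5$, and as $P-2$ where $P>4$. The two formulas agree on the overlap because $\Phi<2$. Thus $\Phi'$ is continuous and psh, and
$$|\Phi'-P|\le2,\qquad u-\varepsilon\le\Phi'\le u+\varepsilon+P\qquad\text{on }W.\tag{4.3}$$
For $y\in Y$ with $\operatorname{dist}(y,U)<r$ put
$$v(y)=\sup_{z\in W}\big\{\Phi'(z)-C\|z-y\|-P(z-y)\big\}.$$
The second part of (4.3) and $C\ge L$ give $u-\varepsilon\le v\le u+\varepsilon+P$. The definition gives $|v(y)-v(y')|\le C\|y-y'\|+P(y-y')$.

By the first part of (4.3), $\Phi'(z)\le\Phi'(y)+4+P(z-y)$. As $Cr\ge4$, the points with $\|z-y\|>r$ do not contribute to the supremum, and
$$v(y)=\sup_{\|t\|\le r}\big\{\Phi'(y+t)-C\|t\|-P(t)\big\}.$$
So $v$ is a continuous psh function on a neighborhood of $U$ in $Y$. Hence $P|_X\in\mathcal S$, which proves (ii).

Proposition 4.2 yields $0\in\mathcal S$. In other words, for each $\varepsilon$ there is a $C$-Lipschitz $v\in\mathcal E$ with $|v-u|\le\varepsilon$. Since $C$ does not depend on $\varepsilon$, (4.1) gives $u|_U\in\mathcal E$. ∎

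## 5. PSEUDOCONVEX NEIGHBORHOODS.

The next step is to build pseudoconvex sets in $Y$ out of extendible functions. We say that the pair $(X,Y)$ has *property* (A) if every continuous psh function on an open subset of $X$ is, on each compact subset of its domain, a uniform limit of extendible functions.

**Proposition 5.1.** *Let $(X,Y)$ have property* (A), *let $\Omega\subset X$ be pseudoconvex open, and let $G\supset\Omega$ be open in $Y$. There is a pseudoconvex open $\widetilde\Omega\subset G$ with $\widetilde\Omega\cap X=\Omega$.*

*Proof.* On $\Omega$ put $s(x)=\max(1,\|x\|,-\log d_\Omega(x))$, omitting the last entry if $\Omega=X$. This function is continuous and psh. It is bounded and Lipschitz on $\{s<t+1\}$. The set $\{s\le t\}$ is closed in $Y$ and well inside $\{s<t+1\}$. By Proposition 4.1, $s$ is extendible on each $\{s\le t\}$.

For $n\ge1$ consider the extendible function $2ns-n^2=s^2-(s-n)^2$ on $A_n=\{|s-n|\le1\}$. It equals $s^2-1$ on the relative boundary of $A_n$ in $\Omega$, while the maximum $\sigma$ of these functions is everywhere at least $s^2-1/4$. By Proposition 2.1, $\sigma$ is extendible on all of $\Omega$. Shrinking $G$, we may assume that $\sigma$ is continuous and psh on $G$, that $\rho(G)\subset\Omega$, and that
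$$\sigma>s\circ\rho-1\ge0\quad\text{on }G.\tag{5.1}$$

Put $\tau(x)=\frac13\min(1,\operatorname{dist}(x,Y\setminus G))$ for $x\in\Omega$, and
$$N=\{y\in\rho^{-1}(\Omega):q(y)<\tau(\rho y)\},\qquad F=\{y\in\rho^{-1}(\Omega):q(y)=\tau(\rho y)\}.$$
Both sets lie in $G$ by (2.1). The sets $F_n=\{y\in F:s(\rho y)\le n+1\}$, $n\ge1$, are closed in $Y$ and disjoint from $X$. Take $\kappa_n$ for $Y\setminus F_n$ from Proposition 3.2, and multiply it by a positive constant so that $\kappa_n\le1$ on $nB$. Then $\kappa_n-n\to-\infty$ uniformly on bounded sets. Hence
$$\psi=\sigma+\sup_{n\ge1}(\kappa_n-n+1)$$
is a continuous psh function $G\to[-\infty,\infty)$, equal to $-\infty$ on $\Omega$. Moreover $\psi>0$ on $F$. Indeed, if $y\in F$ and $n-1\le\sigma(y)<n$, then $y\in F_n$ by (5.1), so $\kappa_n(y)>0$.

Let $\widetilde\Omega=\{y\in N:\psi(y)<0\}$. This is an open subset of $G$ whose trace on $X$ is $\Omega$. It carries the continuous psh function
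$$\lambda(y)=\max\big(\|y\|,\ \sigma(y),\ -\log(1-e^{\psi(y)})\big).$$
We claim that each set $\{\lambda\le t\}$ is closed in $Y$. Let $y_j\to y$ with $\lambda(y_j)\le t$. By (5.1), $s(\rho y_j)\le t+1$, so $\rho y\in\Omega$. Then $y\in N\cup F\subset G$, and $\psi(y)\le\log(1-e^{-t})<0$. Thus $y\notin F$, so $y\in\widetilde\Omega$ and $\lambda(y)\le t$.

It follows that $\lambda$ is a psh exhaustion function on the intersection of $\widetilde\Omega$ with any finite dimensional subspace. So $\widetilde\Omega$ is pseudoconvex. ∎

## 6. PREPARATION.

It remains to relate property (A) to the hypotheses of our theorems.

**Proposition 6.1.** *If $X$ has the approximation property, then $(X,Y)$ has property* (A).

*Proof.* Let $u$ be continuous and psh on an open $\Omega\subset X$, and $K\subset\Omega$ compact. Choose a finite rank operator $T$ on $X$ so close to the identity on $K$ that $TK\subset\Omega$ and $|u\circ T-u|<\varepsilon$ on $K$. The Hahn–Banach theorem extends $T$ to an operator $T\colon Y\to X$. Then $u\circ T$ is continuous and psh on the neighborhood $T^{-1}(\Omega)$ of $K$. ∎

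The following remark supplies a spare variable inside $X$. If $\dim X=\infty$, $K\subset X$ is compact, and $\gamma>0$, there are $\xi\in X$ and $\ell\in Y^*$ with
$$\ell(\xi)=1,\qquad\|\xi\|\le2,\qquad|\ell|<\gamma\ \text{ on }K.\tag{6.1}$$
Indeed, take a finite dimensional $E\subset X$ with $K\subset E+\gamma B$, and $\xi\in X$ with $\|\xi\|\le2$ and $\operatorname{dist}(\xi,E)=1$. Then take $\ell$ of norm one with $\ell|_E=0$ and $\ell(\xi)=1$. We write $\pi y=y-\ell(y)\xi$. This projection of $Y$ onto $\ker\ell$ maps $X$ into $X$, and moves the points of $K$ by at most $2\gamma$.

**Proposition 6.2.** *If $(X,Y)$ has property* (A), *so does $(X\times\mathbb C,Y\times\mathbb C)$.*

*Proof.* By Proposition 6.1 we may assume that $\dim X=\infty$. Let $u$ be continuous and psh near a compact set $K$ in $X\times\mathbb C$. Apply (6.1) to the projection of $K$ in $X$. Put $\alpha(y,\zeta)=y+\zeta\xi$ on $Y\times\mathbb C$, and $\beta(x)=(\pi x,\ell(x))$ on $X$.

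For small $\gamma$ the map $\beta\alpha(x,\zeta)=(\pi x,\zeta+\ell(x))$ is as close to the identity on $K$ as we wish. So $u\circ\beta$ is continuous and psh near $\alpha(K)$ in $X$. If an extendible $v$ approximates $u\circ\beta$ on $\alpha(K)$, then the extendible function $v\circ\alpha$ approximates $u$ on $K$. ∎

**Proposition 6.3.** *If $\widehat K_X=\widehat K_Y$ for all compact $K\subset X$, then $(X,Y)$ has property* (A).

*Proof.* Again we may assume that $\dim X=\infty$.

First let $u$ be continuous and psh on all of $X$, let $K\subset X$ be compact, and $\varepsilon>0$. Choose $\xi,\ell$ as in (6.1) with $|u\circ\pi-u|<\varepsilon$ on $K$. It is enough to approximate $u$ on $K'=\pi K$, since we can then compose with $\pi$. The continuous psh function $|\ell|e^{u\circ\pi}$ on $X$ is at most $1$ on the compact set
$$Q=\{x+\zeta\xi:x\in K',\ |\zeta|\le e^{-u(x)}\}.$$
For $a\in K'$ it equals $e^\varepsilon$ at $b=a+e^{\varepsilon-u(a)}\xi$. Hence $b\notin\widehat Q_X=\widehat Q_Y$, and some continuous psh function $\Theta$ on $Y$ is negative on $Q$ and positive at $b$.

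With $W=\{\Theta<0\}$, the function $-\log\delta_W(\cdot,\xi)$ is psh near $K'$ in $Y$. It is less than $u$ on $K'$, and at least $u(a)-\varepsilon$ at $a$. Proposition 2.2 gives an extendible function on $K'$ with the same two properties. This function exceeds $u-2\varepsilon$ near $a$. A maximum of finitely many such functions is within $2\varepsilon$ of $u$ on $K'$.

Now let $u$ be continuous and psh on an open $\Omega\subset X$, and $K\subset\Omega$ compact. Choose $r,M>0$ so that $B_X(a,3r)\subset\Omega$ and $|u|\le M$ on this ball for all $a\in K$. Put $\lambda_a(x)=2M(\|x-a\|-r)/r-M$. Let $u_a$ be $\max(u,\lambda_a)$ on $B_X(a,3r)$, and $\lambda_a$ elsewhere. Then $u_a$ is continuous and psh on $X$, and $u_a(x)=u(x)$ for $\|x-a\|\le r$.

Take a bounded injective operator $H\colon Y\to\ell_2$. By compactness there is a $c>0$ with $\|H(x-a)\|^2\ge c$ whenever $x,a\in K$ and $\|x-a\|\ge r$. Choose finitely many $a_i\in K$ so that each $x\in K$ has $\|H(x-a_j)\|^2<c/2$ for some $j$. Given $\eta>0$, the first part of the proof provides extendible $v_i$ on $K$ with $|v_i-u_{a_i}|<\eta c/4$. Put
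$$w_i(x)=v_i(x)+\eta\big(\|Hx\|^2-\|H(x-a_i)\|^2\big)\quad\text{on}\quad A_i=\{x\in K:\|x-a_i\|\le r\}.$$
The added term is real affine on $Y$, so $w_i$ is extendible.

Write $u^*(x)=u(x)+\eta\|Hx\|^2$. We have $w_i<u^*+\eta c/4$ on $A_i$, and $w_i<u^*-3\eta c/4$ on the boundary of $A_i$ relative to $K$. For $x$ and $j$ as above, $x\in A_j$ and $w_j(x)>u^*(x)-3\eta c/4$. Proposition 2.1 therefore gives an extendible function on $K$ within $\eta c$ of $u^*$. Now let $\eta\to0$. ∎

## 7. THE PROOFS OF THEOREMS 1.2, 1.3, AND 1.4.

We assemble the results of the previous sections, beginning with the extension theorem.

*Proof of Theorem 1.3.* Proposition 6.3 shows that (a) implies property (A). Proposition 5.1 shows that (A) implies (c), and (c) contains (b). We prove that (A) implies (d), and that each of (b), (d) implies (a). The last sentence of the theorem then follows from Proposition 6.1.

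Assume (A), and let $u$ be psh on $X$. By Propositions 6.2 and 5.1, the pseudoconvex set $\{(x,\zeta):\log|\zeta|+u(x)<0\}$ is the trace of a pseudoconvex open $W\subset Y\times\mathbb C$. The function
$$\Phi(y)=-\log\delta_W\big((y,0),(0,1)\big)$$
is psh on the open set $V=\{y:(y,0)\in W\}\supset X$, and equals $u$ on $X$. Choose an open $V'$ with $X\subset V'\subset\overline{V'}\subset V$. The function equal to $\max(\Phi,0)-\log q$ on $\partial V'$ and to $0$ elsewhere is locally upper bounded. By Theorem 1.1(b) it is less than $\|h\|$ for an entire map $h$ on $Y$. So the psh function $\Theta=\log q+\|h\|$ exceeds $\Phi$ near $\partial V'$. The function equal to $\max(\Phi,\Theta)$ on $V'$ and to $\Theta$ elsewhere is psh on $Y$. It extends $u$, since $\Theta=-\infty$ on $X$. This proves (d).

Now assume (b) or (d), and let $K\subset X$ be compact. Restricting functions from $Y$ gives $\widehat K_X\subset\widehat K_Y$, and the function $q$ gives $\widehat K_Y\subset X$. Let $a\in X\setminus\widehat K_X$, and let $u$ be continuous and psh on $X$ with $u(a)>\max_Ku$. We claim that $u$ can be chosen to have a psh extension $\Phi$ to a neighborhood of $X$.

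Under (d) this is immediate. If $\dim X<\infty$, compose $u$ with a projection onto $X$. Otherwise apply (6.1) to $K\cup\{a\}$, with $\gamma$ so small that $u(\pi a)>\max_Ku\circ\pi$. By (b), the pseudoconvex set $\{x\in X:|\ell(x)|e^{u(\pi x)}<1\}$ is the trace of a pseudoconvex open $W\subset Y$. Then $\Phi(y)=-\log\delta_W(\pi y,\xi)$ is psh on $\pi^{-1}(W)\supset X$ and equals $u\circ\pi$ on $X$. Replacing $u$ by $u\circ\pi$ proves the claim.

Apply Proposition 2.2 to $\Phi$ on the closed convex hull of $K\cup\{a\}$, with $g=u+\varepsilon$ and $0<\varepsilon<u(a)-\max_Ku$. It gives a continuous psh function on $Y$ that is larger at $a$ than anywhere on $K$. Thus $a\notin\widehat K_Y$, and (a) holds. ∎

*Proof of Theorem 1.2.* (b) Embed $X$ as a closed subspace of $Y=C[0,1]$, a space with a Schauder basis. By Theorem 1.3, $\Omega=X\cap\widetilde\Omega$ for a pseudoconvex open $\widetilde\Omega\subset Y$. Since $\Omega$ is closed in $\widetilde\Omega$, a locally upper bounded function on $\Omega$ stays so when extended by zero. Dominate this extension by Theorem 1.1(c), and restrict the dominating map to $\Omega$.

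(a) This follows from (b) by the usual Cartan–Thullen construction, which we recall. Assume that $\emptyset\ne\Omega\ne X$, and take a holomorphic $h\colon\Omega\to Z$ with $\|h\|>1/d_\Omega$. Then $h$ is unbounded on each ball $B_a=B_X(a,d_\Omega(a))$, $a\in\Omega$. Let $(a_n)$ run infinitely often through each point of a countable dense set $D\subset\Omega$. Choose successively $x_n\in B_{a_n}$ with
$$\|h(x_n)\|>c_n,\qquad\text{where } c_n=n+\sum_{j<n}\|h(x_j)\|.$$
Let $\ell_n\in Z^*$ have norm one and satisfy $\ell_n(h(x_n))=\|h(x_n)\|$. Put $f_n=(\ell_n\circ h/c_n)^{m_n}$, with $m_n$ so large that
$$|f_n|\le2^{-n}\ \text{ on }\{\|h\|\le c_n-1\},\qquad|f_n(x_n)|>n+1+\sum_{j<n}|f_j(x_n)|.$$
The series $f=\sum f_n$ converges locally uniformly on $\Omega$, and $|f(x_n)|>n$. So $f$ is unbounded on $B_a$ for every $a\in D$.

Suppose that $V\not\subset\Omega$ is connected and open, and that $g\in\mathcal O(V)$ agrees with $f$ on a component $V'$ of $V\cap\Omega$. There is a point $b\in V\cap\partial V'$, and $b\notin\Omega$. Let $g$ be bounded on $B_X(b,2r)\subset V$, and take $a\in D\cap V'$ with $\|a-b\|<r$. Then $B_a\subset V'\cap B_X(b,2r)$, so $f$ is bounded on $B_a$. This contradiction shows that $\Omega$ is the domain of existence of $f$. ∎

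The approximation property entered this proof only through Theorem 1.3(a) for $Y=C[0,1]$. Thus the conclusions of Theorem 1.2 hold in every separable Banach space that satisfies this condition on hulls.

*Proof of Theorem 1.4.* (a) Let $\widetilde\Omega\subset C[0,1]$ be as in the last proof. A closed finite dimensional submanifold of $\Omega$ is a closed split submanifold of $\widetilde\Omega$. Extend by Theorem 1.1(d), and restrict to $\Omega$.

(b) Put $f=(f_1,\dots,f_m)$, and take $h$ with $\|h\|>1/|f|$ from Theorem 1.2(b). The set
$$\{(x,z)\in\Omega\times\mathbb C^m:|z-f(x)|\,\|h(x)\|<1\}$$
is pseudoconvex, contains the graph of $f$, and avoids $\{z=0\}$. The space $X\times\mathbb C^m$ has the approximation property. By Theorem 1.3(c) our set lies in a pseudoconvex open $W\subset C[0,1]\times(\mathbb C^m\setminus\{0\})$.

Over $W$ the map $\mathcal O^m\to\mathcal O$, $(G_i)\mapsto\sum z_iG_i$, is onto, and its kernel is the sheaf of sections of a holomorphic vector bundle. The first cohomology group of this bundle vanishes by Theorem 1.1(d). So $\sum z_iG_i=1$ for some $G_i\in\mathcal O(W)$. Take $g_i(x)=G_i(x,f(x))$.

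(c) The group $H^k(\Omega,\mathcal O_Y|_\Omega)$ is the direct limit of the groups $H^k(G,\mathcal O_Y)$ over the open neighborhoods $G$ of $\Omega$ in $Y$ [G, II.4.11.1]. The pseudoconvex neighborhoods are cofinal by Theorem 1.3(c), and their groups vanish by Theorem 1.1(d). ∎
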